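# Stochastic conservation laws with Dirichlet data on sets of finite perimeter: continuous flux and rough noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and a sharp $L^1$ comparison estimate for the nonhomogeneous Dirichlet problem for $du+\operatorname{div}A(u)\,dt=g(x,u)\,dW$ on an arbitrary bounded set of finite perimeter. The data are random and unbounded, and the flux satisfies no growth or nondegeneracy condition. If $g$ does not depend on $x$, the flux need only be continuous. If $A\in C^2$, Hölder continuity of $g$ in $x$ with any exponent above $1/4$ suffices, and jumps in $x$ are also allowed.

## 1. Introduction

We study
$$du+\operatorname{div}A(u)\,dt=g(x,u)\,dW\quad\text{in }(0,T)\times D,\qquad u(0)=u_0,\qquad \text{“}u=b\text{” on the boundary},\tag{1}$$
with the boundary condition understood in the sense of Bardos, Le Roux and Nédélec (BLN) [BLN].

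### Known results

Kobayasi and Noboriguchi [KN1] proved uniqueness and $L^1$ contraction for kinetic solutions on Lipschitz domains. They assume bounded data, $A\in C^2$ with derivatives of polynomial growth, and $g$ Lipschitz in $x$ and slightly better than $\frac12$-Hölder in $u$. Their existence theorem needs a convex $C^2$ domain, smooth deterministic data and, unless $b=0$, bounded $A''$. They later obtained existence under the hypotheses of their uniqueness theorem on convex Lipschitz domains [KN2, N].

Entropy solutions on bounded domains are treated in [BVW, BCG, LW2]. Integrable data are treated by Lv and Wu [LW1] and, for $b=0$, by Dong, Zhang and Zhang [DZZ]. To our knowledge, all these results require at least a Lipschitz boundary and a locally Lipschitz flux.

Without boundary, the kinetic theory is due to Debussche and Vovelle [DV]. Gess and Hofmanová [GH] allow $L^1$ data and smooth fluxes of any growth. Noise that is $\frac12$-Hölder in $u$ appears in [FKM, Remark 5.17]. The weakest spatial condition we know for uniqueness is that of Karlsen and Storrøsten [KS]: Hölder continuity in $x$ with exponent above $1/2$.

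For $g=0$, unbounded data and continuous fluxes on regular domains are covered by [PV, AWC]. Chen and Torres [CT] developed normal traces on sets of finite perimeter and applied them to boundary conditions for conservation laws. We know of no existence and uniqueness theorem on all such sets, even for $g=0$.

### What is new

1. **Domain.** $D$ is any bounded set of finite perimeter. It need not be convex, Lipschitz, or even open.
2. **Noise.** For $C^2$ fluxes, the spatial Hölder threshold drops from $1/2$ to $1/4$, and regularity is measured only in $L^2$. This appears to be new also without boundary.
3. **Flux.** Non-Lipschitz fluxes of arbitrary growth are allowed. When $g=g(u)$, every continuous flux is allowed.
4. **Boundary data.** Only a one-sided influx of $b$ must be integrable, and the comparison estimate has the optimal boundary term.

These hold simultaneously, with $u_0\in L^1$ and with $g$ only $\frac12$-Hölder in $u$.

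Our solution class contains that of [KN1] (Section 6). Their boundary defect must vanish exactly at every large truncation level, while ours vanishes asymptotically, and existence is proved in this sense. Thus our uniqueness theorem contains theirs, and our solution equals theirs whenever theirs exists. We do not claim that $1/4$ is optimal, and we do not discuss continuity of paths.

## 2. Setting and main theorem

The filtration $(\mathcal F_t)$ is complete and right-continuous, and $W$ is a cylindrical Wiener process on $\ell^2$. A function of $(\omega,t,x)$ is *predictable* if it is measurable for the product of the predictable and Borel $\sigma$-algebras. A *mollifier* is a smooth radial probability density $\varrho$ supported in the unit ball, and $\varrho_\varepsilon=\varepsilon^{-d}\varrho(\cdot/\varepsilon)$.

### The domain

Let $D\subset\mathbb R^d$ be a bounded Borel set of finite perimeter. Write $\partial^*D$ for its reduced boundary, $n$ for the outer normal, $\sigma$ for $\mathcal H^{d-1}$ restricted to $\partial^*D$, and $\Sigma=(0,T)\times\partial^*D$. Let $D^1$ and $D^0$ be the sets where $D$ has density $1$ and $0$.

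We use the theorems of De Giorgi and Federer [AFP, Theorems 3.59 and 3.61]. The Gauss–Green formula holds with $n\,d\sigma$. The blow-up of $D$ at each point of $\partial^*D$ is a half-space. The set $Z=\mathbb R^d\setminus(D^0\cup D^1\cup\partial^*D)$ is $\mathcal H^{d-1}$-null. Hence $w_\varepsilon=1_D*\varrho_\varepsilon$ satisfies
$$w_\varepsilon\to1_{D^1}+\tfrac12 1_{\partial^*D}\ \text{ outside }Z,\qquad \nabla w_\varepsilon(y)=-\int\varrho_\varepsilon(x-y)\,n(x)\,d\sigma(x).\tag{2}$$

Boundary data are prescribed on $\partial^*D$, so slits of zero volume are ignored. For a Lipschitz domain, $D^1=D$, and $\partial^*D=\partial D$ up to an $\mathcal H^{d-1}$-null set.

### The coefficients

The flux $A:\mathbb R\to\mathbb R^d$ is continuous. The Borel map $g:D\times\mathbb R\to\ell^2$ satisfies
$$|g(x,\xi)|^2\le L(1+\xi^2),\qquad |g(x,\xi)-g(x,\zeta)|^2\le L_R|\xi-\zeta|\quad\text{for }|\xi|,|\zeta|\le R.\tag{G}$$
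Define
$$\mathfrak a_R(\delta)=\sup_{|k|\le R}\ \inf_{\ell\text{ affine}}\ \sup_{|\xi-k|\le\delta}|A(\xi)-\ell(\xi)|,$$
$$\mathfrak g_R(\varepsilon)=\sup_{|z|\le\varepsilon}\int_{D\cap(D-z)}\sup_{|\xi|\le R}|g(x+z,\xi)-g(x,\xi)|^2\,dx.$$
We assume that, for every $R$,
$$\liminf_{(\varepsilon,\delta)\to(0,0)}\Big(\frac{\mathfrak a_R(\delta)}{\varepsilon}+\frac{\mathfrak g_R(\varepsilon)}{\delta}\Big)=0.\tag{M}$$

Condition (M) holds in each of the following cases.

* $g=g(\xi)$ and $A$ is any continuous function. Here $\mathfrak g_R=0$ and $\mathfrak a_R(\delta)\to0$.
* $\mathfrak a_R=O(\delta^\gamma)$ and $\mathfrak g_R=O(\varepsilon^{2\alpha})$ with $2\alpha\gamma>1$. Take $\delta=\varepsilon^s$ with $1/\gamma<s<2\alpha$. If $A'$ is locally Lipschitz, then $\gamma=2$, and **any $\alpha>1/4$ suffices**.
* $A\in C^1$ and $\mathfrak g_R=O(\varepsilon)$. Here $\mathfrak a_R=o(\delta)$, and one takes $\delta=K\varepsilon$ with $K$ large. This covers $g=1_E(x)g_0(\xi)$ with $E$ of finite perimeter.

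### The data

For $x\in\partial^*D$ put
$$\Gamma(c,c')=\max_{c\le r\le s\le c'}\big(A(r)-A(s)\big)\cdot n(x)\quad\text{if }c\le c',\qquad\Gamma(c,c')=0\quad\text{if }c>c'.$$
This function is nonnegative, increases with the interval $[c,c']$, and satisfies $\Gamma(c,c'')\le\Gamma(c,c')+\Gamma(c',c'')$.

The pair $(u_0,b)$ is *admissible* if $u_0\in L^1(\Omega\times D)$ is $\mathcal F_0\otimes\mathcal B(D)$-measurable, $b:\Omega\times\Sigma\to\mathbb R$ is predictable, and
$$B:=\Gamma(0,b)+\Gamma(b,0)\in L^1(\Omega\times\Sigma).$$

### Solutions

For a compactly supported $\vartheta\in BV(\mathbb R)$ and an interval $I$, set $\int_I\vartheta\,dA=-\int A\,d(\vartheta1_I)$. For every smooth $\tilde A$,
$$\Big|\int_I\vartheta\,dA\Big|\le\|\vartheta\|_{L^1}\sup|\tilde A'|+\operatorname{Var}(\vartheta)\sup|A-\tilde A|,\tag{3}$$
with suprema over $\operatorname{supp}\vartheta$. So these integrals converge, uniformly in $I$, when the integrands converge in $L^1$ with uniformly bounded supports and variations.

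For $\theta\in C_c^\infty(\mathbb R)$ let $S_\theta(\xi)=\int_{-\infty}^\xi\theta$ and $q_\theta(\xi)=\int_{-\infty}^\xi\theta\,dA$. Fix an even $\chi\in C_c^\infty(-2,2)$, nonincreasing on $[0,\infty)$ and equal to $1$ near $[-1,1]$. For integers $N\ge1$ put
$$\chi_N=\chi(\cdot/N),\qquad Q_N(\xi,\zeta)=\int_\zeta^{\xi\vee\zeta}\chi_N\,dA.$$
All these functions extend continuously to arguments in $\overline{\mathbb R}=[-\infty,\infty]$.

A *Young measure* is a measurable family of probability measures on $\overline{\mathbb R}$. For a predictable Young measure $\nu$ on $\Omega\times(0,T)\times D$ and $\varphi\in C_c^\infty([0,T)\times\mathbb R^d)$, set
$$\begin{aligned}\mathcal L(\theta,\varphi)={}&\int_0^T\!\!\int_D\big\langle\nu,\ S_\theta\,\partial_t\varphi+q_\theta\cdot\nabla\varphi+\tfrac12\theta'|g|^2\varphi\big\rangle\,dx\,dt\\&+\int_DS_\theta(u_0)\varphi(0)\,dx+\int_0^T\!\!\int_D\langle\nu,\theta g\rangle\varphi\,dx\,dW.\end{aligned}$$

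**Definition.** Such a $\nu$ is a *generalized solution* of (1) if $\mathbb E\int_0^T\!\int_D\langle\nu,|\xi|\rangle<\infty$ and there exist

* a random measure $m\ge0$ on $[0,T)\times D^1\times\mathbb R$ with $\mathbb E\,m(|\xi|\le R)<\infty$ for all $R$, and
* a predictable Young measure $\bar\nu$ on $\Omega\times\Sigma$,

with the following properties.

**(K1)** For all $\theta$ and $\varphi$, almost surely,
$$\mathcal L(\theta,\varphi)=\int\theta'\varphi\,dm+\int_\Sigma\varphi\,\langle\bar\nu,q_\theta\rangle\cdot n\,d\sigma\,dt.$$

**(K2)** $N^{-1}\mathbb E\,m(N<|\xi|<2N)\to0$ as $N\to\infty$.

**(K3)** $\mathbb E\int_\Sigma e_N\to0$ as $N\to\infty$, where
$$e_N=\sup_{k\ge b}\big(-\langle\bar\nu,Q_N(\cdot,k)\rangle\cdot n\big)+\sup_{k\le b}\big(-\langle\bar\nu,Q_N(k,\cdot)\rangle\cdot n\big).$$

A predictable function $u$ is a *kinetic solution* if $\delta_u$ is a generalized solution.

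Both suprema in (K3) are nonnegative. If $\bar\nu=\delta_{\bar u}$ and $|\bar u|,|b|\le N$, then $e_N=0$ is exactly the BLN condition: $\operatorname{sgn}(\bar u-b)(A(\bar u)-A(k))\cdot n\ge0$ for $k$ between $\bar u$ and $b$. Truncating $\bar u$ need not preserve this condition, which is why (K3) is asymptotic. Generalized solutions follow [DV], (K2) follows [GH], and boundary Young measures go back to Szepessy [S].

**Theorem.** *Let $D$ be a bounded set of finite perimeter, let $A$ be continuous, and assume (G) and (M).*

**(a)** *For admissible $(u_0,b)$, problem (1) has a unique kinetic solution $u$. Every generalized solution equals $\delta_u$, and $\operatorname{ess\,sup}_t\mathbb E\|u(t)\|_{L^1(D)}<\infty$.*

**(b)** *Solutions with admissible data $(u_{0,i},b_i)$, $i=1,2$, satisfy, for a.e. $t$,*
$$\mathbb E\int_D(u_1-u_2)^+(t)\,dx\le\mathbb E\int_D(u_{0,1}-u_{0,2})^+dx+\mathbb E\int_0^t\!\!\int_{\partial^*D}\Gamma(b_2,b_1)\,d\sigma\,ds.\tag{4}$$

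**(c)** *If $2\le p<\infty$, $u_0\in L^p(\Omega\times D)$ and $|b|^{p-1}B\in L^1(\Omega\times\Sigma)$, then $\operatorname{ess\,sup}_t\mathbb E\|u(t)\|^p_{L^p(D)}<\infty$.*

The same proof, with the boundary terms deleted, applies on the torus.

We use the standard compactness of Young measures in the following form. On a finite measure space, a sequence of measurable families $\nu^l$ of nonnegative measures on $\overline{\mathbb R}$, of mass at most $2$, has a subsequence and a limit $\nu$ such that
$$\int\langle\nu^l,F\rangle\to\int\langle\nu,F\rangle$$
for every bounded measurable $F$ that is continuous in $\xi\in\overline{\mathbb R}$. Predictability passes to the limit.

## 3. Two lemmas

The first lemma replaces boundary charts. Testing with $1_D*\varrho_\varepsilon$ is an idea from the theory of divergence-measure fields [CT, CP].

**Lemma 1 (traces).** *Let $\nu$ be a predictable Young measure. Suppose that for each $\theta$ there is a random signed measure $\mu_\theta$ on $[0,T)\times\mathbb R^d$ with $\mathbb E\|\mu_\theta\|<\infty$ and $\mathcal L(\theta,\varphi)=\int\varphi\,d\mu_\theta$ a.s. for every $\varphi$. Let $\varrho$ be a mollifier, and let $\hat\nu$ be any limit on $\Omega\times\Sigma$, along a sequence $\varepsilon\to0$, of*
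$$\nu^\varepsilon_{t,x}=2\int_D\varrho_\varepsilon(x-y)\,\nu_{t,y}\,dy.$$
*Then $\hat\nu$ is a predictable Young measure and, for each $\theta$, almost surely,*
$$\mu_\theta=1_{D^1}\mu_\theta+\langle\hat\nu,q_\theta\rangle\cdot n\,d\sigma\,dt.\tag{5}$$

*Proof.* The mass of $\nu^\varepsilon_{t,x}$ is $2w_\varepsilon(x)$, which tends to $1$ on $\partial^*D$. So $\hat\nu$ is a Young measure.

Let $0\le\phi_l\le1$ be smooth functions of $x$ converging a.e. on $D$ to a constant $c$. Dominated convergence and the Itô isometry give
$$\mathcal L(\theta,\varphi\phi_l)-\int_0^T\!\!\int_D\varphi\,\langle\nu,q_\theta\rangle\cdot\nabla\phi_l\ \longrightarrow\ c\,\mathcal L(\theta,\varphi)\quad\text{in }L^2(\Omega).\tag{6}$$

We first show that $1_Z\mu_\theta=0$. For $d=1$ the set $Z$ is empty. Otherwise let $K\subset Z$ be compact. Cover it by finitely many balls centred in $K$, with radii $r_i<1/l$ and $\sum r_i^{d-1}<1/l$. Take standard cutoffs $\psi_i$ equal to $1$ on these balls and supported in their doubles.

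Then $\phi_l=1-\prod(1-\psi_i)$ converges pointwise to $1_K$, and $\|\nabla\phi_l\|_{L^1}\le C/l$. By (6) with $c=0$, $\int1_K\varphi\,d\mu_\theta=0$ a.s. Inner regularity of the finite measure $\mathbb E|\mu_\theta|([0,T)\times\cdot)$ extends this to $Z$. A countable dense family of $\varphi$ then gives $1_Z\mu_\theta=0$ a.s.

Now take $\phi_l=w_\varepsilon$ and $c=1$. By (2),
$$\int_0^T\!\!\int_D\varphi\,\langle\nu,q_\theta\rangle\cdot\nabla w_\varepsilon=-\frac12\int_\Sigma\varphi\,\langle\nu^\varepsilon,q_\theta\rangle\cdot n+O(\varepsilon).$$
This converges weakly in $L^2(\Omega)$ to $-\frac12\int\varphi\,dJ$, where $J=\langle\hat\nu,q_\theta\rangle\cdot n\,d\sigma\,dt$. The limit of $\int\varphi w_\varepsilon\,d\mu_\theta$ in $L^1(\Omega)$ is given by (2). Hence
$$\mu_\theta-\tfrac12J=1_{D^1}\mu_\theta+\tfrac121_{\partial^*D}\,\mu_\theta.$$
Restricting to $\partial^*D$ gives $1_{\partial^*D}\mu_\theta=J$, and (5) follows. ∎

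The second lemma is the source of the exponent $1/4$. For smooth fluxes the usual estimate of the flux error is $O(\delta)$. A cancellation makes it $O(\delta^2)$.

Let $h\in C_c^\infty(-1,1)$ be an even probability density. Put $h_\delta=\delta^{-1}h(\cdot/\delta)$ and $H_\delta(r)=\int_{-\infty}^rh_\delta$. For fixed $N$ define
$$q(\xi,k)=\int_{-\infty}^\xi h_\delta(\cdot-k)\,dA,\qquad\tilde q(\zeta,k)=\int_\zeta^\infty h_\delta(\cdot-k)\,dA,$$
$$Q^1_\delta(\xi,\zeta)=\int\chi_N(k)\,q(\xi,k)H_\delta(k-\zeta)\,dk,\qquad Q^2_\delta(\xi,\zeta)=\int\chi_N(k)\,H_\delta(\xi-k)\,\tilde q(\zeta,k)\,dk.$$

**Lemma 2 (cancellation).**

(i) *$|Q^1_\delta-Q^2_\delta|\le8\|h'\|_{L^1}\,\mathfrak a_{2N}(\delta)$.*

(ii) *Both $Q^1_\delta$ and $Q^2_\delta$ converge to $Q_N$ uniformly on $\overline{\mathbb R}^2$ as $\delta\to0$. Each $Q^1_\delta(\cdot,\zeta)$ has the form $q_\theta$, and each $Q^2_\delta(\xi,\cdot)$ has the form $q_\theta(\infty)-q_\theta$, with $\theta\in C_c^\infty(\mathbb R)$.*

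*Proof.* (i) Let
$$I_k=q(\xi,k)H_\delta(k-\zeta)-H_\delta(\xi-k)\,\tilde q(\zeta,k),\qquad c_k=q(\infty,k).$$
If $|k-\xi|\ge\delta$ and $|k-\zeta|\ge\delta$, then $q(\xi,k)=c_kH_\delta(\xi-k)$ and $\tilde q(\zeta,k)=c_kH_\delta(k-\zeta)$. Thus $I_k=0$ outside a set of $k$ of measure at most $4\delta$.

If $A$ is affine, the same two identities hold for every $k$, and $I_k=0$. Since $I_k$ is linear in $A$, we may subtract from $A$ an affine function depending on $k$. Then (3) with $\tilde A=0$ gives $|I_k|\le2\delta^{-1}\|h'\|_{L^1}\mathfrak a_{2N}(\delta)$ for $|k|\le2N$. Integrate in $k$.

(ii) By Fubini's theorem, $Q^1_\delta(\xi,\zeta)=\int_{-\infty}^\xi\theta\,dA$ with $\theta=h_\delta*(\chi_NH_\delta(\cdot-\zeta))$. We have $\operatorname{Var}\theta\le3$ and $\|\theta-\chi_N1_{(\zeta,\infty)}\|_{L^1}\le C\delta$, uniformly in $\zeta$. Apply (3). The argument for $Q^2_\delta$ is the same, with $\theta=h_\delta*(\chi_NH_\delta(\xi-\cdot))$. ∎

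## 4. Comparison

**Proposition 3.** *Let $\nu^1,\nu^2$ be generalized solutions with admissible data $(u_{0,i},b_i)$. For a.e. $t$, the quantity $\mathbb E\int_D\langle\nu^1_{t,x}\otimes\nu^2_{t,x},(\xi-\zeta)^+\rangle\,dx$ is at most the right side of (4).*

*Proof.* Fix $N$ and $\kappa>0$. As in Yamada and Watanabe [YW], choose $h$ above with $|r|h(r)\le\kappa$. This is possible because $1/|r|$ is not integrable at $0$. Then also $|r|h_\delta(r)\le\kappa$.

Let $\rho$ be a mollifier supported in the ball of radius $1/2$, and let $\varrho=\rho*\rho$. Let $(\varepsilon,\delta)\to0$ along a sequence realizing (M) for $R=2N$. We take $\delta$ so small that the $\delta$-neighbourhood of $\operatorname{supp}\chi_N'$ lies in $\{N<|\xi|<2N\}$.

**Step 1: the product rule.** For $(z,k)\in\mathbb R^d\times\mathbb R$ put
$$X_t=\int_D\rho_\varepsilon(x-z)\langle\nu^1_{t,x},H_\delta(\xi-k)\rangle\,dx,\qquad Y_t=\int_D\rho_\varepsilon(y-z)\langle\nu^2_{t,y},H_\delta(k-\zeta)\rangle\,dy.$$
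For $t<0$ set $\nu^i_t=\delta_{u_{0,i}}$. Then $0\le X,Y\le1$ and $\partial_kX\le0\le\partial_kY$.

Write $\mu^i=m^i-\frac12|g|^2\nu^i\,dx\,dt$. Use (K1) with $\theta=h_\delta(\cdot-k)$ and with $\varphi$ equal to a function of $t$ times $\rho_\varepsilon(\cdot-z)$. For fixed $(z,k)$, this shows that $X$ and $Y$ agree a.s., for a.e. $t$, with càdlàg processes $\hat X$ and $\hat Y$. These start from $X_{0-}$ and $Y_{0-}$ and satisfy
$$\begin{aligned}d\hat X={}&\Big[\int_D\langle\nu^1,q\rangle\cdot\nabla\rho_\varepsilon\,dx-\int\langle\bar\nu^1,q\rangle\cdot n\,\rho_\varepsilon\,d\sigma\Big]dt+\int_D\rho_\varepsilon\langle\nu^1,\theta g\rangle\,dx\,dW-\int\rho_\varepsilon\theta'\,\mu^1(dt,dx,d\xi),\\ d\hat Y={}&\Big[\int_D\langle\nu^2,\tilde q\rangle\cdot\nabla\rho_\varepsilon\,dy-\int\langle\bar\nu^2,\tilde q\rangle\cdot n\,\rho_\varepsilon\,d\sigma\Big]dt-\int_D\rho_\varepsilon\langle\nu^2,\theta g\rangle\,dy\,dW+\int\rho_\varepsilon\theta'\,\mu^2(dt,dy,d\zeta).\end{aligned}$$
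Here $\rho_\varepsilon$ means $\rho_\varepsilon(\cdot-z)$. For $\hat Y$ we used $H_\delta(k-\cdot)=1-S_\theta$, $\tilde q=c_k-q$, and the Gauss–Green formula for the constant $c_k$.

As $\eta\downarrow0$, the averages
$$X^\eta_s=\frac1\eta\int_s^{s+\eta}X_r\,dr,\qquad Y^\eta_s=\frac1\eta\int_{s-\eta}^sY_r\,dr$$
converge a.s., for all $s\in[0,T)$, to $\hat X_s$ and $\hat Y_{s-}$. Both $\hat X$ and $\hat Y$ are limits of forward averages, so they are adapted.

Apply Itô's product rule to $\hat X\hat Y$ and take expectations. The stochastic integrals have mean zero. The jump covariation is accounted for by integrating $\hat Y_{s-}$ against $m^1$ and $\hat X_s$ against $m^2$.

In these two integrals we write the integrands as limits of $Y^\eta_s$ and $X^\eta_s$. The averages are jointly measurable, take values in $[0,1]$, and are smooth and monotone in $k$. By dominated convergence the limit in $\eta$ commutes with all integrations. We may therefore integrate the identity against $\chi_N(k)\,dk\,dz$ and estimate these terms at fixed $\eta$.

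For a.e. $t$, this expresses $\Lambda(t)-\Lambda(0-)$ as the sum of the terms treated in Steps 2–4, where
$$\Lambda(t)=\mathbb E\int_D\!\int_D\varrho_\varepsilon(x-y)\Big\langle\nu^1_{t,x}\otimes\nu^2_{t,y},\int\chi_N(k)H_\delta(\xi-k)H_\delta(k-\zeta)\,dk\Big\rangle dx\,dy.$$
The inner integral differs from $\Phi_N(\xi,\zeta)=\int\chi_N(k)1_{\xi>k}1_{\zeta\le k}\,dk$ by at most $4\delta$. By continuity of translations in $L^1$,
$$\Lambda(t)\to\mathbb E\int_D\langle\nu^1_{t,x}\otimes\nu^2_{t,x},\Phi_N\rangle\,dx,\tag{7}$$
and likewise at $0-$.

**Step 2: kinetic measures and noise.** Integration by parts in $k$ gives
$$-\int\chi_NY\,h_\delta'(\xi-k)\,dk=-\int h_\delta(\xi-k)\,(\chi_N\partial_kY+\chi_N'Y)\,dk,$$
$$\int\chi_NX\,h_\delta'(\zeta-k)\,dk=\int h_\delta(\zeta-k)\,(\chi_N\partial_kX+\chi_N'X)\,dk,$$
and the same holds for $X^\eta,Y^\eta$. The terms containing $\chi_N'$ contribute at most
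$$r_N=\frac{\|\chi'\|_\infty}{N}\sum_{i=1}^2\mathbb E\big(m^i+|g|^2\nu^i\,dx\,dt\big)(N<|\xi|<2N).$$
On this range $|g|^2/N\le3L|\xi|$. So $r_N\to0$ by (K2) and the first-moment bound.

By monotonicity in $k$, the remaining terms containing $m^1$ and $m^2$ are nonpositive. The remaining Itô corrections combine with the covariation of the two martingales to give
$$\frac12\,\mathbb E\int_0^t\!\!\int_D\!\int_D\varrho_\varepsilon(x-y)\big\langle\nu^1_{s,x}\otimes\nu^2_{s,y},\ P(\xi,\zeta)\,|g(x,\xi)-g(y,\zeta)|^2\big\rangle,\tag{8}$$
where $P(\xi,\zeta)=\int\chi_N(k)h_\delta(\xi-k)h_\delta(\zeta-k)\,dk$.

The kernel $P$ is supported in $[-2N,2N]^2$ and satisfies $P\le\|h\|_\infty/\delta$. From $|\xi-\zeta|\le|\xi-k|+|\zeta-k|$ we also get $|\xi-\zeta|P\le2\kappa$. On its support,
$$\tfrac12|g(x,\xi)-g(y,\zeta)|^2\le|g(x,\xi)-g(y,\xi)|^2+L_{2N}|\xi-\zeta|.$$
Thus (8) is at most
$$T\|h\|_\infty\frac{\mathfrak g_{2N}(\varepsilon)}{\delta}+2\kappa L_{2N}T|D|,$$
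and the first term tends to $0$.

**Step 3: the interior flux.** Since $\int\nabla\rho_\varepsilon(x-z)\rho_\varepsilon(y-z)\,dz=\nabla\varrho_\varepsilon(x-y)$ is odd in $x-y$, the two interior flux terms add up to
$$\mathbb E\int_0^t\!\!\int_D\!\int_D\langle\nu^1_{s,x}\otimes\nu^2_{s,y},\,Q^1_\delta-Q^2_\delta\rangle\cdot\nabla\varrho_\varepsilon(x-y).$$
By Lemma 2(i), this is at most $C_h\,\mathfrak a_{2N}(\delta)/\varepsilon$, which tends to $0$.

**Step 4: the boundary flux.** The two boundary terms add up to
$$-\mathbb E\int_0^t\!\!\int_{\partial^*D}\!\int_D\varrho_\varepsilon(x-y)\Big[\langle\bar\nu^1_{s,x}\otimes\nu^2_{s,y},Q^1_\delta\rangle+\langle\nu^1_{s,y}\otimes\bar\nu^2_{s,x},Q^2_\delta\rangle\Big]\cdot n(x)\,dy\,d\sigma(x)\,ds.$$
Pass to a subsequence along which the limits $\hat\nu^1,\hat\nu^2$ of Lemma 1 exist. By Lemma 2(ii), the expression converges to
$$-\frac12\,\mathbb E\int_0^t\!\!\int_{\partial^*D}\langle\bar\nu^1\otimes\hat\nu^2+\hat\nu^1\otimes\bar\nu^2,\ Q_N\rangle\cdot n.$$

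Comparing (5) with (K1) gives $\langle\hat\nu^i-\bar\nu^i,q_\theta\rangle\cdot n=0$ a.e. By separability, this holds simultaneously for all $\theta$. Lemma 2(ii) then allows us to replace $\hat\nu^i$ by $\bar\nu^i$. The limit is therefore
$$-\mathbb E\int_0^t\!\!\int_{\partial^*D}\langle\bar\nu^1\otimes\bar\nu^2,Q_N\rangle\cdot n.$$

As in the deterministic theory [S, IV], split the interval $(\zeta,\xi)$ at the boundary values. With $c=b_1\wedge b_2$,
$$Q_N(\xi,\zeta)=Q_N(\xi,\zeta\vee b_1)+Q_N(\xi\wedge b_1,\zeta\vee c)+Q_N(\xi\wedge c,\zeta).$$
Take the scalar product with $-n$. For fixed $\zeta$, the $\bar\nu^1$-integral of the first term is at most $e_N^1$. For fixed $\xi$, the $\bar\nu^2$-integral of the third is at most $e_N^2$.

The middle term is an integral over a possibly empty interval $I\subset[c,b_1]$. Write $\chi_N=\int_0^11_{\{\chi_N>a\}}\,da$. Each $I\cap\{\chi_N>a\}$ is a subinterval of $[c,b_1]$, so
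$$-n\cdot\int_I\chi_N\,dA\le\Gamma(c,b_1)=\Gamma(b_2,b_1).$$
Consequently
$$-\langle\bar\nu^1\otimes\bar\nu^2,Q_N\rangle\cdot n\le\Gamma(b_2,b_1)+e_N^1+e_N^2.$$

**Step 5: conclusion.** For a.e. $t$, the limit in (7) is at most the right side of (4) plus
$$r_N+2\kappa L_{2N}T|D|+\mathbb E\int_\Sigma(e_N^1+e_N^2).$$
Let $\kappa\to0$ along a sequence, and then let $N\to\infty$. Since $\Phi_N\uparrow(\xi-\zeta)^+$, the proposition follows. ∎

## 5. Existence

We approximate (1) on a torus, replacing $1_D$ by a smooth weight as in diffuse-domain methods [LLRV]. The boundary condition is imposed through a smeared Godunov flux; see [AS] for the relation between this flux and the BLN condition.

**Step 1: the approximation.** Form a torus $\mathbb T$ from a cube containing the $2$-neighbourhood of $D$. Put $w_j=1_D*\varrho_{1/j}$ and $\tilde w_j=w_j+1/j$. Both converge to $1_D$ boundedly and a.e. Approximate the data as follows.

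* Let $u_{0,j}$ and $b_j$ be the truncations of $u_0$ and $b$ to $[-j,j]$.
* Choose $A_j\in C_c^\infty(\mathbb R;\mathbb R^d)$ with $|A_j-A|\le1/j$ on $[-j,j]$.
* Let $g_j$ be the mollification in $\xi$, at scale $1/j$, of $g(x,(-j)\vee\xi\wedge j)$.

Extend $u_{0,j}$ and $g_j$ by zero outside $D$. Each $g_j$ is bounded and Lipschitz in $\xi$, uniformly in $x$. By (G), $g_j\to g$ uniformly on each $D\times[-R,R]$.

For $y\in\partial^*D$, the Godunov flux is
$$F_j(t,y,\xi)=\begin{cases}\min_{[\xi,\,b_j(t,y)]}A_j\cdot n(y),&\xi\le b_j(t,y),\\ \max_{[b_j(t,y),\,\xi]}A_j\cdot n(y),&\xi\ge b_j(t,y).\end{cases}$$
It is bounded, and it is Lipschitz and nondecreasing in $\xi$. Put $\Pi_j(t,x,\xi)=\int\varrho_{1/j}(x-y)F_j(t,y,\xi)\,d\sigma(y)$. On $\mathbb T$ consider
$$\tilde w_j\,du_j+\big[\operatorname{div}(w_jA_j(u_j))+\Pi_j(t,x,u_j)\big]dt=\tfrac1j\Delta u_j\,dt+\tilde w_j\,g_j(x,u_j)\,dW,\qquad u_j(0)=u_{0,j}.\tag{9}$$

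This equation is uniformly parabolic with bounded Lipschitz nonlinearities. In the Gelfand triple $H^1(\mathbb T)\subset L^2(\tilde w_j\,dx)\subset H^1(\mathbb T)^*$, its coefficients are hemicontinuous and of linear growth. By Young's inequality they are weakly monotone and coercive. The variational theorem [LR, Theorem 4.2.4] therefore gives an adapted solution
$$u_j\in L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times(0,T);H^1).$$

**Step 2: the entropy identity.** Put $\Gamma^+(k)=\Gamma(k,b)$ and $\Gamma^-(k)=\Gamma(b,k)$. Define $\Gamma_j^\pm$ in the same way from $A_j$ and $b_j$. Then $\Gamma^\pm_j\to\Gamma^\pm$ pointwise, and
$$\Gamma_j^\pm(k)\le\Gamma^\pm(k)+\tfrac2j\le B+C_R\quad(|k|\le R\le j),\qquad\Gamma^\pm(k)\le B\,1_{|b|>|k|}\quad(\pm k\ge0).\tag{10}$$

With $u_j=u_j(t,x)$, $F_j=F_j(t,y,u_j)$ and $n=n(y)$, set
$$J_j^+(k)=1_{k<u_j}\,(F_j-A_j(k)\cdot n),\qquad J_j^-(k)=1_{k>u_j}\,(A_j(k)\cdot n-F_j).$$
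If $k<u_j$, then $F_j\ge F_j(t,y,k)\ge A_j(k)\cdot n-\Gamma_j^+(k)$. If $k>u_j$, then $F_j\le F_j(t,y,k)\le A_j(k)\cdot n+\Gamma_j^-(k)$. Hence the measures
$$m_j^\pm=\tfrac1j|\nabla u_j|^2\,\delta_{u_j}(d\xi)\,dx\,dt+\Big(\int\varrho_{1/j}(x-y)\,(J_j^\pm+\Gamma_j^\pm)(\xi)\,d\sigma(y)\Big)d\xi\,dx\,dt$$
are nonnegative.

Fix a sign. Let $S$ be smooth, with $S''$ compactly supported and $S'(\mp\infty)=0$. Put
$$p_j(\xi)=\int_{\mp\infty}^\xi S''A_j\,dk,\qquad q_j^\pm=S'A_j-p_j=\int_{\mp\infty}^{\,\cdot}S'\,dA_j.$$
For $\phi\in C^\infty(\mathbb T)$, integration by parts gives
$$\int w_jA_j(u_j)\cdot\nabla(S'(u_j)\phi)=\int w_j\,q_j^\pm(u_j)\cdot\nabla\phi-\int\phi\,p_j(u_j)\cdot\nabla w_j.$$
Also
$$S'(u_j)F_j-p_j(u_j)\cdot n=\int S''J_j^\pm\,dk.$$

After division by $\tilde w_j$, equation (9) reads $du_j=(f_0+\operatorname{div}f)\,dt+g_j\,dW$ with $f_0,f$ square integrable. So Itô's formula applies to $\int\tilde w_jS(u_j)\phi\,dx$, by mollification in $x$ (see [DHV, Proposition A.1]). Using the last two displays and the formula (2) for $\nabla w_j$, we obtain
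$$\begin{aligned}d\!\int\tilde w_jS(u_j)\phi\,dx&+\int S''\phi\;m_j^\pm(dt,dx,d\xi)\\ ={}&\int\Big[w_j\,q_j^\pm(u_j)\cdot\nabla\phi+\tfrac1jS(u_j)\Delta\phi+\tfrac12\tilde w_jS''(u_j)|g_j|^2\phi\Big]dx\,dt\\&+\int(\varrho_{1/j}*\phi)\Big(\int S''\Gamma_j^\pm\,dk\Big)d\sigma\,dt+\int\tilde w_jS'(u_j)g_j\phi\,dx\,dW.\end{aligned}\tag{11}$$

**Step 3: estimates and limits.** Pass to a subsequence along which $\delta_{u_j}$ converges on $\Omega\times(0,T)\times D$ to a predictable Young measure $\nu$.

For $0\le\psi\in C_c^\infty(\mathbb R)$ put $E^\pm(\xi)=\int\psi(k)(\xi-k)^\pm\,dk$, where $r^\pm=\max(\pm r,0)$. Take $S=E^\pm$ and $\phi=1$ in (11), integrate over $[0,t]$, and take expectations. By (10), the quantity
$$\mathbb E\int\tilde w_jE^\pm(u_j(t))\,dx+\mathbb E\int_{s\le t}\psi\,dm_j^\pm$$
converges, boundedly in $t$, to the finite number
$$\mathcal R_\psi^\pm(t)=\mathbb E\int_DE^\pm(u_0)+\mathbb E\int_0^t\!\!\int_{\partial^*D}\!\int\psi\,\Gamma^\pm+\frac12\,\mathbb E\int_0^t\!\!\int_D\langle\nu,\psi|g|^2\rangle.$$
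In particular, $\sup_j\mathbb E\,m_j^\pm(|\xi|\le R)<\infty$ for every $R$.

Komlós' theorem [K] states that an $L^1$-bounded sequence has a subsequence all of whose further subsequences converge a.s. in the Cesàro sense, to the same limit. Apply it, with a diagonal argument, to the integrals against $m_j^\pm$ of a countable dense family in $C_c([0,T]\times\mathbb T\times\mathbb R)$ that includes the $\chi_N$. Along a subsequence, the Cesàro means of $m_j^\pm$ then converge vaguely, a.s., to random Radon measures $m^\pm\ge0$.

Testing $\nu$ with $E^\pm\wedge M$ and letting $M\to\infty$, and using Fatou's lemma for $m^\pm$, we get
$$\mathbb E\int_D\langle\nu_t,E^\pm\rangle\,dx\le\mathcal R_\psi^\pm(t)\ \text{ for a.e. }t,\qquad\mathbb E\int\psi\,dm^\pm\le\mathcal R_\psi^\pm(T).\tag{12}$$
If $\int\psi=1$, then $E^\pm(\xi)\ge\xi^\pm-C$. Therefore
$$\operatorname{ess\,sup}_t\mathbb E\int_D\langle\nu_t,|\xi|\rangle\,dx<\infty.\tag{13}$$

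Next take $\psi(k)=N^{-1}\psi_1(\pm k/N)$, where $1_{[1,2]}\le\psi_1\le1_{[1/2,3]}$. Then
$$E^\pm(u_0)\le3|u_0|1_{|u_0|\ge N/2},\qquad\int\psi\,\Gamma^\pm\,dk\le3B\,1_{|b|\ge N/2},\qquad\psi|g|^2\le C|\xi|1_{|\xi|\ge N/2}.$$
By (12), (13) and dominated convergence,
$$N^{-1}\,\mathbb E\,m^\pm(N\le\pm\xi\le2N)\to0.\tag{14}$$

Now take $S=S_\theta$ with $\theta\in C_c^\infty(\mathbb R)$. Both signs are then allowed in (11). The function $S$ is bounded, and $q_j^\pm\to q_\theta-c_\theta^\pm$ uniformly, where $c_\theta^+=0$ and $c_\theta^-=q_\theta(\infty)$.

Write (11) with a time-dependent test function $\varphi$. The stochastic integrands converge weakly in $L^2(\Omega\times(0,T);\ell^2)$, so the stochastic integrals converge weakly in $L^2(\Omega)$. The boundary term converges in $L^1(\Omega)$ by (10). The other terms not containing $m_j^\pm$ are bounded and converge weakly.

Thus $\int\theta'\varphi\,dm_j^\pm$ converges weakly in $L^1(\Omega)$. Its weak limit equals the a.s. limit of its Cesàro means. Using Gauss–Green for the constant $c_\theta^\pm$, we find $\mathcal L(\theta,\varphi)=\int\varphi\,d\mu_\theta$, where, for either sign,
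$$\mu_\theta=\int\theta'(\xi)\,m^\pm(\cdot,d\xi)+\Big(c_\theta^\pm\cdot n-\int\theta'\,\Gamma^\pm\,dk\Big)d\sigma\,dt.\tag{15}$$
Here we restrict $m^\pm$ to $t<T$ and regard them as measures over $\mathbb R^d$, after multiplying by a cutoff supported in the cube and equal to $1$ near $\overline D$.

**Step 4: (K1) and (K2).** Apply Lemma 1 and let $\bar\nu$ be one of the limits $\hat\nu$. Then (K1) holds with $m=1_{D^1}m^+$.

For $\psi\in C_c^\infty(\mathbb R)$ with $\int\psi=1$, consider the signed measure
$$\lambda=1_{D^1}\int\psi(\xi)\,(m^+-m^-)(\cdot,d\xi).$$
The difference of two such functions $\psi$ has the form $\theta'$. So by (15), $\lambda$ is a.s. independent of $\psi$.

Choose $0\le\psi\le2/N$ supported in $[N,2N]$. Letting $N\to\infty$ in (14) shows that the positive part of $\lambda$ vanishes. Choosing the support in $[-2N,-N]$ shows the same for the negative part. Hence $m=1_{D^1}m^-$ as well, and (14) gives (K2).

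**Step 5: (K3).** By (5) and (15), on $\Sigma$ we have
$$\Big(\langle\bar\nu,q_\theta-c_\theta^\pm\rangle\cdot n+\int\theta'\,\Gamma^\pm\,dk\Big)d\sigma\,dt=\int\theta'(\xi)\,m^\pm(\cdot,d\xi).\tag{16}$$
Let $\lambda_N^\pm=\int_{\pm\xi>0}|\chi_N'(\xi)|\,m^\pm(\cdot,d\xi)$. For each $\omega$, let $d_N^\pm$ be the density of its absolutely continuous part with respect to $d\sigma\,dt$.

For rational $k$ take $\theta=\chi_NH_\eta(\cdot-k-\eta)$. It is supported in $[k,\infty)$ and satisfies $\theta'\ge-|\chi_N'|1_{\xi>0}$. On the set $\{b\le k\}$ we have $\theta'\Gamma^+=0$. So (16) gives $\langle\bar\nu,q_\theta\rangle\cdot n\ge-d_N^+$ a.e. on this set. Letting $\eta\to0$ along a sequence and using (3),
$$-\langle\bar\nu,Q_N(\cdot,k)\rangle\cdot n\le d_N^+\quad\text{a.e. on }\{b\le k\}.$$

For the other sign take $\theta=-\chi_NH_\eta(k-\eta-\cdot)$. Then $\theta'\ge-|\chi_N'|1_{\xi<0}$, and $\theta'\Gamma^-=0$ on $\{b\ge k\}$. Moreover $q_\theta-c_\theta^-\to Q_N(k,\cdot)$. Thus
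$$-\langle\bar\nu,Q_N(k,\cdot)\rangle\cdot n\le d_N^-\quad\text{a.e. on }\{b\ge k\}.$$

By continuity in $k$, $e_N\le d_N^++d_N^-$ a.e. Hence $\mathbb E\int_\Sigma e_N\le\mathbb E\|\lambda_N^+\|+\mathbb E\|\lambda_N^-\|$, which tends to $0$ by (14). So $\nu$ is a generalized solution.

**Proof of the Theorem.** Apply Proposition 3 with $\nu^1=\nu^2=\nu$, for any generalized solution $\nu$. It gives $\langle\nu\otimes\nu,(\xi-\zeta)^+\rangle=0$ a.e. Hence $\nu=\delta_u$, where $u=\langle\nu,\xi\rangle$ is predictable. The construction above gives existence, Proposition 3 gives (4) and uniqueness, and (13) gives the bound in (a).

For (c), use (12) with
$$\psi(k)=|k|^{p-2}\chi_M(k)(1-\chi(k))1_{\pm k>0}.$$
For $\pm\xi\ge4$, integrating only over $|\xi|/2\le|k|\le|\xi|$ gives $E^\pm(\xi)\ge c_p\chi_M(\xi)|\xi|^p$. Thus $\psi|g|^2\le C(1+E^\pm)$, uniformly in $M$. Also $E^\pm(u_0)\le|u_0|^p$ and, by (10), $\int\psi\,\Gamma^\pm\,dk\le|b|^{p-1}B$. Gronwall's lemma bounds $\mathbb E\int_DE^\pm(u(t))\,dx$ uniformly in $M$ and a.e. $t$. Let $M\to\infty$. ∎

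## 6. Relation to the theorem of Kobayasi and Noboriguchi

The hypotheses of [KN1] imply (G) and (M), with $\mathfrak a_R=O(\delta^2)$ and $\mathfrak g_R=O(\varepsilon^2)$. Their bounded data are admissible.

**Proposition 4.** *Under the hypotheses of [KN1], every generalized kinetic solution in their sense is a generalized solution in ours.*

*Proof.* Put $f_+^b=1_{b>\xi}$, $f_-^b=f_+^b-1$ and $M_R=\max_{[-R,R]}|A'|$. Their definition provides a kinetic measure $m$ with $\mathbb E\,m(|\xi|\ge R)\to0$. It also provides integrable functions $\bar m_R^\pm\ge0$ with $\bar m_R^+(R-0)=\bar m_R^-(-R+0)=0$ for all large $R$. For $\operatorname{supp}\theta\subset(-R,R)$, their two identities read
$$\mathcal L(\theta,\varphi)=\int\theta'\varphi\,dm+\int_\Sigma\varphi\Big(c_\theta^\pm\cdot n+\int(\theta'\bar m_R^\pm-M_Rf_\pm^b\,\theta)\,d\xi\Big).$$

Condition (K2) and the moment condition are immediate. Taking $\theta'=1$ on a large interval and nonincreasing $\varphi=\varphi(t)\uparrow1$ shows that $\mathbb E\,m$ is finite. Lemma 1 then yields $\bar\nu$ satisfying (K1).

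With $\bar f_+(\xi)=\bar\nu((\xi,\infty])$ and $\bar f_-=\bar f_+-1$, comparison of the boundary terms gives
$$\partial_\xi\bar m_R^\pm=-(A'\cdot n)\bar f_\pm-M_Rf_\pm^b.$$
Therefore
$$\int_k^R(A'\cdot n)\bar f_+\,d\xi=\bar m_R^+(k)\ge0\quad(b\le k<R),$$
$$\int_{-R}^k(A'\cdot n)(1-\bar f_+)\,d\xi=\bar m_R^-(k)\ge0\quad(-R<k\le b).$$
By continuity of the left sides, their nonnegativity holds a.e. simultaneously for all large $R$. Averaging in $R>0$ against $-\chi_N'(R)\,dR$ gives $e_N=0$ for large $N$. ∎

Let $M_b$ be the maximum of $|A'|$ on $\{|\xi|\le\|b_1\|_\infty\vee\|b_2\|_\infty\}$. Then $\Gamma(b_2,b_1)\le M_b(b_1-b_2)^+$. So Propositions 3 and 4 contain the contraction, uniqueness and reduction theorems of [KN1].

**The boundary term in (4) is optimal.** Let $D=(0,1)$, $g=0$, and let $A$ be locally Lipschitz. Prescribe any constants $b_2<b_1$ at $x=1$. Choose $b_2\le r\le s\le b_1$ with $A(r)-A(s)=\Gamma(b_2,b_1)$, and prescribe the value $r$ at $x=0$ in both problems.

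By maximality, $A\le A(r)$ on $[b_2,r]$ and $A\ge A(s)$ on $[s,b_1]$. So the traces $r$ and $s$ satisfy the BLN condition at $x=1$ for $b_2$ and $b_1$, respectively. Hence $u_2\equiv r$ is a solution. For short times, so is the Riemann solution $u_1$ with states $r,s$ separated at $x=\frac12$. Conservation of mass gives
$$\int_0^1(u_1-u_2)^+(t)\,dx=\frac{s-r}2+t\,\Gamma(b_2,b_1),$$
which is equality in (4).
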